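\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}

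\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Maxwell-Bloch asymptotics without steepest descent]{On the Self-Similar Asymptotics of the Sharp-Line Maxwell-Bloch System Without Steepest Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Miller on the long-time behavior of causal solutions of the sharp-line Maxwell-Bloch equations. The theorem states that, for a generic incident pulse and a medium that is initially either stable or unstable, the solution is approximated throughout the region $z=o(t)$ by a self-similar solution of Painlev\'e-III type. Our argument compares the two solutions by Duhamel's formula and evaluates the difference by Cauchy's theorem. The uniform bound that this requires comes from energy estimates for the Lax pair and the maximum principle, and no Riemann-Hilbert or $\overline\partial$ problem is solved. We recover all of the original error estimates. The proof also applies to continuous pulses with only algebraic decay, and it allows solitons and spectral singularities away from the origin.
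\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Maxwell-Bloch system and its boundary layer}
An optical pulse traveling in a two-level medium with an infinitely sharp spectral line is modeled by the Maxwell-Bloch equations (MBEs)
\begin{equation}
\label{e:mbe}
q_z=-P,\qquad P_t=-2qD,\qquad D_t=2\Re(\overline{q}P).
\end{equation}
Here $z\ge0$ is the distance into the medium, $t$ is retarded time, $q$ is the complex optical field, $P$ is the complex polarization, and $D$ is the real population inversion. One prescribes the incident pulse $q(t,0)=q_0(t)$ and the state $P=0$, $D=D_-$ of the medium in the distant past. The medium is \emph{stable} if $D_-=-1$ and \emph{unstable} if $D_-=1$.

The inverse scattering method for the MBEs goes back to Ablowitz, Kaup, and Newell~\cite{akn}. Solutions depending on the similarity variable $x=\sqrt{2tz}$ were proposed as long-time limits in~\cite{lamb,zakharov,gzm}, and they play a similar role in transient stimulated Raman scattering~\cite{mlw,fm}. Li and Miller~\cite{lm} proved that such a solution describes the MBEs uniformly as $t\to+\infty$ with $z=o(t)$, and they identified it in terms of $q_0$. This region includes a boundary layer of width $1/t$ at the edge of the medium. Their result is Theorem~\ref{thm:lm} below. Among related works, Kotlyarov and Minakov~\cite{km} study the unstable medium near the leading front of the pulse and for $z$ comparable to $t$, Li~\cite{li} studies pure soliton solutions, and Wu, He, and Huang~\cite{whh} study the reduced MBEs. We know of no proof of Theorem~\ref{thm:lm} other than the original one.

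That proof represents the solution by a Riemann-Hilbert problem and applies the Deift-Zhou method~\cite{dz} in its $\overline\partial$ form~\cite{dmm}. A Painlev\'e-III parametrix is constructed and is shown to be bounded uniformly in $x$ by a second steepest descent analysis, which involves parabolic cylinder functions. The error is then controlled by solving a $\overline\partial$ problem followed by a small-norm problem. The proof given here replaces all of these steps with the following two.
\begin{itemize}
\item The propagator of the Lax pair from a boundary point $(\tau,0)$ to an interior point $(t,z)$ is uniformly bounded on the circle $|\lambda|^2=z/(2(t-\tau))$. To see this, we exhibit two independent vectors whose images are controlled by an energy estimate (Lemma~\ref{lem:bound}).
\item Duhamel's formula expresses the difference between the true and self-similar solutions as an integral over $\tau$ of contour integrals in $\lambda$. We estimate each contour integral on the circle belonging to its own value of $\tau$ (Section~\ref{s:compare}).
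\end{itemize}

Several ingredients are borrowed. Propagating the Lax pair along the two characteristic directions in either order is the basis of Krichever's nonlinear d'Alembert formula~\cite{krichever} and of the simultaneous spectral analysis of Fokas~\cite{fokas}, which is used for the MBEs in~\cite{km}. Pairing two solutions normalized at opposite ends of an interval is a standard device of direct scattering; see~\cite{bc}. The circle for $\tau=0$ appears in~\cite{lm}, as does the idea of treating the unstable medium with the phase function of the stable one. What appears to be new is the a priori bound on the whole family of circles, and its use in place of the inverse problem. From~\cite{lm} we take the definitions and the statement to be proved, but we rely on none of its results.

\begin{remark}[On notation]
Vectors and $2\times2$ matrices are written in boldface, except for the identity $\I$ and the Pauli matrices $\sigma_2=\left(\begin{smallmatrix}0&-\ii\\ \ii&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The standard basis of $\Complex^2$ is $\be_1,\be_2$, the Euclidean norm is $|\cdot|$, and the operator norm is $\|\cdot\|$. We will use the identity $\|\mathbf M^{-1}\|=\|\mathbf M\|/|\det\mathbf M|$, valid for invertible $2\times 2$ matrices. A dot marks a quantity attached to the self-similar solution and never denotes a derivative. The letter $C$ stands for constants independent of $t$, $z$, $\tau$, and $\lambda$.
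\end{remark}

\subsection{Assumptions and causal solutions}
Our standing hypothesis on the incident pulse is the following.
\begin{assumption}
\label{ass:q0}
The function $q_0:\Real\to\Complex$ is continuous and vanishes for $t\le0$. For some real $n>2$ it satisfies $|q_0(t)|\le C(1+t)^{-n}$ for $t\ge0$.
\end{assumption}
By a solution of \eqref{e:mbe} we mean a classical one, for which $q$, $P$, $D$, $q_z$, $P_t$, and $D_t$ are continuous. It is \emph{causal} if $q=0$ for all $t<0$ and $z\ge0$, in which case also $P=0$ and $D=D_-$ there. Set
\begin{equation}
\Q\coloneqq\begin{pmatrix}0&q\\-\overline q&0\end{pmatrix},\qquad
\brho\coloneqq\begin{pmatrix}D&P\\ \overline P&-D\end{pmatrix},
\end{equation}
and write $\Q_0(t)$ for the matrix $\Q$ formed from $q_0(t)$. Given $\J\in\mathrm{SU}(2)$, consider the following characteristic problem for the MBEs on the quadrant $t,z\ge0$:
\begin{equation}
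\label{e:goursat}
\Q_z=-\tfrac12[\sigma_3,\brho],\qquad \brho_t=[\Q,\brho],\qquad
q(t,0)=q_0(t),\qquad \brho(0,z)=-\J\sigma_3\J^{-1}.
\end{equation}
We call $(q_0,\J)$ its \emph{data}. A causal solution restricts to a solution of \eqref{e:goursat} with
\begin{equation}
\label{e:J}
\J=\I\quad\text{if $D_-=-1$},\qquad
\J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\quad\text{if $D_-=1$},
\end{equation}
since these choices give $-\J\sigma_3\J^{-1}=D_-\sigma_3$.

\begin{lemma}
\label{lem:existence}
Under Assumption~\ref{ass:q0}, for each sign $D_-$ the MBEs have exactly one causal solution with incident pulse $q_0$.
\end{lemma}
This is proved by Picard iteration in Appendix~\ref{s:existence}.

\subsection{Integrability and scattering data}
The differential equations in \eqref{e:goursat} are the compatibility condition for the Lax pair
\begin{equation}
\label{e:lax}
\bPhi_t=(\ii\lambda\sigma_3+\Q)\bPhi,\qquad \bPhi_z=-\frac{\ii}{2\lambda}\brho\,\bPhi .
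\end{equation}
Let $\T(t,\tau)=\T(t,\tau;\lambda)$ be the solution of the first equation at $z=0$ with $\T(\tau,\tau)=\I$. For real $\lambda$ the scattering matrix $\bS(\lambda)\in\mathrm{SU}(2)$ is defined by
\begin{equation}
\label{e:S}
\bS(\lambda)^{-1}\coloneqq\lim_{t\to+\infty}\ee^{-\ii\lambda t\sigma_3}\T(t,0;\lambda),\qquad
\bS(\lambda)=\begin{pmatrix}a(\lambda)&-\overline{b(\lambda)}\\ b(\lambda)&\overline{a(\lambda)}\end{pmatrix}.
\end{equation}
The limit exists because $q_0$ is integrable. The reflection coefficient is $r\coloneqq b/a$, and we write $a_0$, $b_0$, $r_0$ for the values of $a$, $b$, $r$ at $\lambda=0$. The function $a$ extends analytically to $\Im(\lambda)>0$. Its zeros there are the \emph{discrete eigenvalues}, and its real zeros are the \emph{spectral singularities}.

\subsection{The self-similar solutions}
For $\omega\in(-3,3)$, let $y(X)$, $s(X)$, $U(X)$ be the solution, analytic at $X=0$, of
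\begin{equation}
\label{e:ode}
y'=-2s,\qquad Xs'=s-2Xy+4yU,\qquad XU'=U-4ys
\end{equation}
with
\begin{equation}
\label{e:ode-data}
y(0)=s(0)=U(0)=0,\qquad s'(0)=-\frac12\sqrt{1-\frac{\omega^2}{9}},\qquad U'(0)=\frac12+\frac\omega6 .
\end{equation}
It is shown in~\cite{lm} that $-y/s$ satisfies a Painlev\'e-III equation, although we will not need this fact.

\begin{definition}[Self-similar solutions]
\label{def:ss}
Let $\omega\in(-3,3)$ and $|\xi|=1$. Put $X=\sqrt{2tz}$ if $D_-=1$ and $X=-\ii\sqrt{2tz}$ if $D_-=-1$, and define
\begin{equation}
\dot q\coloneqq\frac{\xi y(X)}{t},\qquad
\dot P\coloneqq D_-\frac{2\xi s(X)}{X},\qquad
\dot D\coloneqq D_-\left(1-\frac{2U(X)}{X}\right).
\end{equation}
\end{definition}
These are the solutions denoted in~\cite{lm} by $(q_{\mathrm u},P_{\mathrm u},D_{\mathrm u})$ when $D_-=1$ and by $(q_{\mathrm s},P_{\mathrm s},D_{\mathrm s})$ when $D_-=-1$. All that we need to know about them is contained in the next lemma, which is proved in Appendix~\ref{s:ss-proof}.

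\begin{lemma}
\label{lem:ss}
The problem \eqref{e:ode}--\eqref{e:ode-data} has a unique solution analytic at $X=0$, and it continues analytically along the real and imaginary axes. The triple $(\dot q,\dot P,\dot D)$ solves the MBEs on the closed quadrant $t,z\ge0$, with
\begin{equation}
\label{e:ss-data}
\dot q(t,0)=0,\qquad \dot P(0,z)=-D_-\xi\sqrt{1-\frac{\omega^2}{9}},\qquad \dot D(0,z)=-D_-\frac{\omega}{3}.
\end{equation}
\end{lemma}

\subsection{Results}
The following is the main theorem of~\cite{lm} (Theorem~3 in the first arXiv version), with the two media combined in one statement.

\begin{theorem}[Li and Miller]
\label{thm:lm}
Let $q_0\in\mathscr S(\Real)$ vanish for $t<0$. Suppose that $q_0$ generates no discrete eigenvalues or spectral singularities and that $r_0\ne0$. In Definition~\ref{def:ss} take
\begin{equation}
\label{e:lm-parameters}
\omega=3\frac{|r_0|^2-1}{|r_0|^2+1},\qquad \xi=\ee^{-\ii(\aleph+\arg(r_0))},\qquad
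\aleph\coloneqq\frac1\pi\,\mathrm{p.v.}\!\int_\Real\ln(1+|r(\lambda)|^2)\frac{\dd\lambda}{\lambda}.
\end{equation}
Then for either sign $D_-$ and every integer $N\ge2$, the causal solution satisfies
\begin{equation}
\begin{split}
q(t,z)&=\dot q(t,z)+\bigO(z/t)+\bigO(t^{1-N}),\\
P(t,z)&=\dot P(t,z)+\bigO((z/t)^{\frac12})+\bigO(t^{\frac32-N}),\\
D(t,z)&=\dot D(t,z)+\bigO((z/t)^{\frac12})+\bigO(t^{\frac32-N})
\end{split}
\end{equation}
as $t\to+\infty$ with $z\ge0$ and $z=o(t)$.
\end{theorem}

We obtain it from a more general statement, whose only spectral hypothesis concerns the point $\lambda=0$.

\begin{theorem}[Global asymptotics with solitons allowed]
\label{thm:main}
Let $q_0$ satisfy Assumption~\ref{ass:q0}, and suppose that $a_0b_0\ne0$. In Definition~\ref{def:ss} take
\begin{equation}
\label{e:parameters}
\omega=3(|b_0|^2-|a_0|^2),\qquad \xi=\frac{\overline{a_0b_0}}{|a_0b_0|}.
\end{equation}
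Then there are positive constants $t_0$, $\epsilon$, and $C$ such that, for either sign $D_-$, the causal solution satisfies
\begin{equation}
\label{e:main}
|q-\dot q|\le C\left(\frac zt+t^{-n}\right),\qquad
|P-\dot P|+|D-\dot D|\le C\left(\sqrt{\frac zt}+t^{1-n}\right)
\end{equation}
whenever $t\ge t_0$ and $0\le z\le\epsilon t$.
\end{theorem}

\begin{remark}
The numerical experiments in~\cite{lm} include a pulse, labeled (d), that decays like $t^{-4}$ and so falls outside Theorem~\ref{thm:lm}. It satisfies Assumption~\ref{ass:q0} with $n=4$. Given the finite nonzero value of $r_0$ computed there, Theorem~\ref{thm:main} applies to it.
\end{remark}

\begin{remark}
The paper~\cite{lm} also finds the expansions of $y$, $s$, and $U$ for large $X$, and it treats nongeneric pulses with $r_0=0$. We do not reprove those results. In~\cite{lm} the large-$X$ analysis is needed for Theorem~\ref{thm:lm}, since it supplies the bound on the parametrix. Here it plays no part.
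\end{remark}

Both theorems are proved in Section~\ref{s:analysis}, where the stable and unstable media are handled together.

\section{Analysis for propagation in a stable or unstable medium}
\label{s:analysis}

\subsection{Setting up a simultaneous solution of the Lax pair}
\label{s:setup}
Consider a solution of \eqref{e:goursat} with data $(q_0,\J)$, where $q_0$ is continuous and integrable and $\J\in\mathrm{SU}(2)$ is arbitrary. Let $\A(t,z;\lambda)$ solve the $t$-equation in \eqref{e:lax} with $\A(0,z;\lambda)=\J$. This matrix is entire in $\lambda$ and has unit determinant. It is unitary at $\lambda=0$, and uniqueness for the linear equation $\brho_t=[\Q,\brho]$ gives
\begin{equation}
\label{e:rho}
\brho(t,z)=-\A(t,z;0)\sigma_3\A(t,z;0)^{-1}.
\end{equation}
In particular $\|\brho\|=1$. For $\lambda\neq0$ define
\begin{equation}
\label{e:Phi}
\bPhi(t,z;\lambda)\coloneqq\A(t,z;\lambda)\,\ee^{\ii z\sigma_3/(2\lambda)}.
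\end{equation}
By compatibility, $\bPhi_z+\frac{\ii}{2\lambda}\brho\bPhi$ satisfies the $t$-equation. It vanishes at $t=0$ because $\brho(0,z)=-\J\sigma_3\J^{-1}$, so it vanishes identically. Thus $\bPhi$ solves both equations in \eqref{e:lax}, and $\bPhi(t,0)=\A(t,0)=\T(t,0)\J$.

The matrix $\Z(t,z;\lambda)\coloneqq\bPhi(t,z;\lambda)\bPhi(t,0;\lambda)^{-1}$ solves the $z$-equation and equals $\I$ at $z=0$. It is therefore entire in $1/\lambda$, with
\begin{equation}
\label{e:Z}
\Z(t,z;\lambda)=\I-\frac{\ii}{2\lambda}\int_0^z\brho(t,\zeta)\dd\zeta+\bigO(\lambda^{-2}),\qquad\lambda\to\infty .
\end{equation}
Finally, set
\begin{equation}
\label{e:K}
\K\coloneqq\lim_{t\to+\infty}\A(t,0;0)=\bS(0)^{-1}\J\in\mathrm{SU}(2).
\end{equation}

\begin{lemma}[Energy estimates]
\label{lem:energy}
Let $\Im(\lambda)\ge0$ and $\lambda\neq 0$. For all $t,\tau,z\ge0$,
\begin{equation}
\label{e:energy}
\|\ee^{\ii\lambda|t-\tau|}\T(t,\tau)\|\le1,\qquad
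\|\ee^{\ii\lambda t}\A(t,z)\|\le1,\qquad
\|\ee^{-\ii z/(2\lambda)}\Z(t,z)\|\le1 .
\end{equation}
Moreover, if $\be$ is a unit vector and
\begin{equation}
\label{e:h}
\bh(\tau)=\bh(\tau;\lambda)\coloneqq\ee^{\ii\lambda(\tau-\tau_0)}\T(\tau,\tau_0;\lambda)\be,\qquad \tau\ge\tau_0\ge0,
\end{equation}
then $|\bh|\le1$, and the second component of $\bh$ satisfies
\begin{equation}
\label{e:tail}
|h_2(t)-h_2(\tau)|\le\int_\tau^t|q_0|,\qquad \tau_0\le\tau\le t.
\end{equation}
The statements about $\T$, $\A$, and $\bh$ hold also for $\lambda=0$.
\end{lemma}
\begin{proof}
Write $v=\Im(\lambda)$. Recall that $\Q$ is skew-Hermitian and that $\brho$ is Hermitian with norm one. A vector solution $\mathbf w$ of the first or second equation in \eqref{e:lax} therefore satisfies, respectively,
\[
\partial_t|\mathbf w|^2=-2v\,\mathbf w^\dagger\sigma_3\mathbf w
\qquad\text{or}\qquad
\partial_z|\mathbf w|^2=-\frac{v}{|\lambda|^2}\,\mathbf w^\dagger\brho\,\mathbf w .
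\]
Gronwall's inequality gives \eqref{e:energy}, since $|\ee^{\ii\lambda}|=\ee^{-v}$ and $|\ee^{-\ii z/(2\lambda)}|=\ee^{-zv/(2|\lambda|^2)}$. In particular $|\bh|\le1$. The components of $\bh$ obey
\begin{equation}
\label{e:h-ode}
h_1'=2\ii\lambda h_1+q_0h_2,\qquad h_2'=-\overline{q_0}\,h_1,
\end{equation}
and the second of these equations gives \eqref{e:tail}.
\end{proof}

\subsection{Construction of a parametrix}
\label{s:parametrix}
Take the causal solution of Theorem~\ref{thm:main}, with $\J$ as in \eqref{e:J}. From \eqref{e:S} and \eqref{e:K},
\begin{equation}
\label{e:K22}
K_{2,2}=a_0\quad\text{if $D_-=-1$},\qquad K_{2,2}=b_0\quad\text{if $D_-=1$},
\end{equation}
so $K_{2,2}\ne0$ in both cases. Also,
\begin{equation}
-\K\sigma_3\K^{-1}=D_-\bS(0)^{-1}\sigma_3\bS(0)
=D_-\begin{pmatrix}|a_0|^2-|b_0|^2&-2\overline{a_0b_0}\\-2a_0b_0&|b_0|^2-|a_0|^2\end{pmatrix}.
\end{equation}
With the parameters \eqref{e:parameters} we have $\sqrt{1-\omega^2/9}=2|a_0b_0|$, so by \eqref{e:ss-data} this matrix equals $\dot\brho(0,z)$. Hence \emph{the self-similar solution solves \eqref{e:goursat} with the data $(0,\K)$}.

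We apply the construction of Section~\ref{s:setup} to these data and call the resulting matrices $\dot\A$, $\dot\bPhi$, and $\dot\Z$. The matrix $\dot\bPhi$ serves as our parametrix. Since $\dot\A(t,0;\lambda)=\ee^{\ii\lambda t\sigma_3}\K$, the limit \eqref{e:K} is the same matrix $\K$ for both solutions.

\subsection{Boundedness of the propagators}
Fix $t,z>0$. For $0\le\tau\le t$, the propagator from $(\tau,0)$ to $(t,z)$ is
\begin{equation}
\label{e:Psi}
\bPsi_\tau(\lambda)\coloneqq\bPhi(t,z;\lambda)\bPhi(\tau,0;\lambda)^{-1}=\Z(t,z;\lambda)\T(t,\tau;\lambda).
\end{equation}
It is analytic for $\lambda\ne0$ and has unit determinant. For $\tau<t$, define
\begin{equation}
\theta_\tau(\lambda)\coloneqq\lambda(t-\tau)+\frac{z}{2\lambda},\qquad
\gamma_\tau\coloneqq\sqrt{\frac{z}{2(t-\tau)}}.
\end{equation}
The phase $\theta_\tau$ is real on the circle $|\lambda|=\gamma_\tau$, and $\gamma_\tau$ increases with $\tau$. We abbreviate
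\[
m\coloneqq t/2,\qquad \gamma\coloneqq\gamma_m=\sqrt{z/t}.
\]
The next lemma is the key estimate. It is stated for general data so that it applies to both $\bPhi$ and $\dot\bPhi$.

\begin{lemma}
\label{lem:bound}
Let $(q_0,\J)$ be as in Section~\ref{s:setup}, and suppose that $\kappa\coloneqq|K_{2,2}|>0$. There exist $t_0\ge1$ and $\epsilon>0$ such that, for $t\ge t_0$, $0<z\le\epsilon t$, and $0\le\tau<t$,
\begin{equation}
\|\bPsi_\tau(\lambda)\|=\|\bPsi_\tau(\lambda)^{-1}\|\le\frac{22}{\kappa}\qquad\text{on the circle $|\lambda|=\gamma_\tau$}.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $\ii\sigma_3$, $\Q$, and $\ii\brho$ are invariant under $\mathbf M\mapsto\sigma_2\overline{\mathbf M}\sigma_2$. Hence $\bPsi_\tau(\overline\lambda)=\sigma_2\overline{\bPsi_\tau(\lambda)}\sigma_2$, and we may assume that $\Im(\lambda)\ge0$.

Let $|\lambda|=\gamma_\tau$ and put $\bbf\coloneqq\ee^{\ii\lambda(t-\tau)}\T(\tau,t)\be_1$. By \eqref{e:Psi},
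\[
\bPsi_\tau\bbf=\ee^{\ii\theta_\tau}\,\ee^{-\ii z/(2\lambda)}\Z(t,z)\be_1 ,
\]
so \eqref{e:energy} gives $|\bbf|\le1$ and $|\bPsi_\tau\bbf|\le1$. Let $\bh$ be any vector function of the form \eqref{e:h} with $\tau_0\le\tau$. Applying the unimodular matrix $\T(t,\tau)$ to both columns, we find
\[
\det(\bbf,\bh(\tau))=\det(\be_1,\bh(t))=h_2(t).
\]
If $h_2(t)\neq0$, then $\bPsi_\tau=(\bPsi_\tau\bbf,\bPsi_\tau\bh(\tau))\,(\bbf,\bh(\tau))^{-1}$, and so
\begin{equation}
\label{e:two-vectors}
\|\bPsi_\tau\|\le\frac{2\max\{1,|\bPsi_\tau\bh(\tau)|\}}{|h_2(t)|}.
\end{equation}
It remains to choose $\bh$. Fix $t_1\ge1$ with $\int_{t_1}^\infty|q_0|\le\kappa/4$, and let $t_0\coloneqq2t_1$.

\smallskip
\emph{The case $0\le\tau\le m$.} Take $\tau_0=0$ and $\be=\J\be_2$, so that $\bh(\tau)=\ee^{\ii\lambda\tau}\bPhi(\tau,0)\be_2$. By \eqref{e:Phi},
\[
\bPsi_\tau\bh(\tau)=\ee^{\ii\lambda\tau}\bPhi(t,z)\be_2=\ee^{-\ii\theta_\tau}\,\ee^{\ii\lambda t}\A(t,z)\be_2,
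\]
which has length at most one by \eqref{e:energy}. To bound $h_2(t)$ from below, choose $\epsilon>0$ so small that $|h_2(t_1;\lambda)-h_2(t_1;0)|\le\kappa/4$ for $|\lambda|\le\sqrt\epsilon$. Since $h_2(\tau;0)\to K_{2,2}$ as $\tau\to+\infty$, two applications of \eqref{e:tail} give
\[
|h_2(t;\lambda)-K_{2,2}|\le|h_2(t;\lambda)-h_2(t_1;\lambda)|+|h_2(t_1;\lambda)-h_2(t_1;0)|+|h_2(t_1;0)-K_{2,2}|\le\tfrac34\kappa
\]
for such $\lambda$ in the closed upper half-plane. This covers our semicircle, because $\gamma_\tau\le\gamma\le\sqrt\epsilon$. Thus $|h_2(t)|\ge\kappa/4$, and \eqref{e:two-vectors} yields $\|\bPsi_\tau\|\le8/\kappa$.

\smallskip
\emph{The case $m<\tau<t$.} The radius $\gamma_\tau$ may now be large, so the previous choice of $h_2(t)$ may vanish. We take $\tau_0=m$ and $\be=\be_2$ instead. Since $m\ge t_1$ and $\kappa\le1$, \eqref{e:tail} gives $|h_2(t)|\ge3/4$. Also,
\[
\bPsi_\tau\bh(\tau)=\ee^{\ii\lambda(\tau-m)}\bPsi_m\be_2=\ee^{-\ii\theta_\tau}\F(\lambda),\qquad
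\F(\lambda)\coloneqq\ee^{\ii\theta_m(\lambda)}\bPsi_m(\lambda)\be_2 .
\]
The vector $\F$ is analytic for $\lambda\neq0$. Consider it on the region $\Omega\coloneqq\{\lambda:\Im(\lambda)\ge0,\ |\lambda|\ge\gamma\}$. By \eqref{e:energy} and \eqref{e:Psi},
\[
|\F(\lambda)|\le|\ee^{\ii z/\lambda}|=\ee^{z\Im(\lambda)/|\lambda|^2}.
\]
Hence $\F$ is bounded on $\Omega$, and $|\F|\le1$ on the real part of $\partial\Omega$. On the semicircular part, $|\F|\le8/\kappa$ by the first case with $\tau=m$. The maximum principle for bounded analytic functions (apply the usual one to $\lambda^{-\delta}\F(\lambda)$ and let $\delta\downarrow0$) now gives $|\F|\le8/\kappa$ throughout $\Omega$. Since $\gamma_\tau>\gamma$, it follows from \eqref{e:two-vectors} that $\|\bPsi_\tau\|\le2\cdot\frac8\kappa\cdot\frac43<22/\kappa$.
\end{proof}

\subsection{Comparing $\bPhi$ with its parametrix $\dot\bPhi$}
\label{s:compare}
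Return to the two solutions of Section~\ref{s:parametrix}, and let $\bPsi_\tau$ and $\dot\bPsi_\tau$ be their propagators. By \eqref{e:K22} we can choose $t_0$ and $\epsilon$ so that Lemma~\ref{lem:bound} holds for both. From now on, $t\ge t_0$ and $0<z\le\epsilon t$.

Let $\W$ be a continuous, piecewise $C^1$ matrix function on $[0,t]$, independent of $\lambda$, with $\W(0)=\J\K^{-1}$ and $\W(t)=\I$. The product $\bPsi_\tau\W(\tau)\dot\bPsi_\tau^{-1}$ equals $\bPhi\dot\bPhi^{-1}=\A\dot\A^{-1}$ at $\tau=0$, and it equals $\Z\dot\Z^{-1}$ at $\tau=t$. Here and below $\A$, $\Z$, $\dot\A$, and $\dot\Z$ are evaluated at $(t,z)$. From \eqref{e:Psi},
\[
\partial_\tau\bPsi_\tau=-\bPsi_\tau(\ii\lambda\sigma_3+\Q_0(\tau)),\qquad
\partial_\tau(\dot\bPsi_\tau^{-1})=\ii\lambda\sigma_3\dot\bPsi_\tau^{-1}.
\]
Differentiating the product and integrating over $[0,t]$ gives Duhamel's formula
\begin{equation}
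\label{e:duhamel}
\A\dot\A^{-1}-\Z\dot\Z^{-1}=\int_0^t\bPsi_\tau\B(\tau;\lambda)\dot\bPsi_\tau^{-1}\dd\tau,\qquad
\B\coloneqq\ii\lambda[\sigma_3,\W]+\Q_0\W-\W'.
\end{equation}

We choose $\W$ so that $\B$ is small. The unitary matrix $\G(\tau)\coloneqq\A(\tau,0;0)\K^{-1}$ satisfies $\G'=\Q_0\G$, $\G(0)=\J\K^{-1}$, and $\G(+\infty)=\I$. Therefore
\[
\|\G(\tau)-\I\|\le\int_\tau^\infty|q_0|\le C(1+\tau)^{1-n}.
\]
Let $\W=\G$ on $[0,m]$, and on $[m,t]$ let $\W$ be the affine function joining $\G(m)$ to $\I$. Denote by $\beta(\tau)$ the maximum of $\|\B(\tau;\lambda)\|$ over the circle $|\lambda|=\gamma_\tau$.

For $\tau<m$ we have $\B=\ii\lambda[\sigma_3,\G-\I]$ and $\gamma_\tau\le\gamma$. For $m<\tau<t$ we have
\[
\|\Q_0\W\|+\|\W'\|\le Ct^{-n},\qquad \|\W-\I\|\le C(t-\tau)t^{-n},\qquad \gamma_\tau(t-\tau)\le t\gamma .
\]
Consequently,
\begin{equation}
\beta(\tau)\le
\begin{cases}
C\gamma(1+\tau)^{1-n},&0\le\tau<m,\\
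Ct^{-n}(1+t\gamma),&m<\tau<t.
\end{cases}
\end{equation}
Since $n>2$, $t\ge1$, and $\int_m^t\gamma_\tau\dd\tau=t\gamma$, integration gives
\begin{equation}
\label{e:beta}
\int_0^t\gamma_\tau^{\,j}\beta(\tau)\dd\tau\le C\gamma^j(\gamma+t^{1-n}),\qquad j=0,1 .
\end{equation}

Now multiply \eqref{e:duhamel} by $\lambda^{j-1}/(2\pi\ii)$ and integrate counterclockwise around the unit circle. On the right-hand side the integrand is bounded, so we may exchange the two integrations. For each fixed $\tau<t$ the integrand is analytic in $\lambda\ne0$, so we may then move the contour to $|\lambda|=\gamma_\tau$. By Lemma~\ref{lem:bound}, the resulting contour integral has norm at most $C\gamma_\tau^{\,j}\beta(\tau)$. Together with \eqref{e:beta}, this proves
\begin{equation}
\label{e:moments}
\left\|\frac1{2\pi\ii}\oint_{|\lambda|=1}\big(\A\dot\A^{-1}-\Z\dot\Z^{-1}\big)\lambda^{j-1}\dd\lambda\right\|
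\le C\gamma^j(\gamma+t^{1-n}),\qquad j=0,1.
\end{equation}

\subsection{Asymptotic formul\ae\ for the optical field and the medium}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integrals in \eqref{e:moments} can be evaluated exactly, because $\A\dot\A^{-1}$ is entire in $\lambda$, while $\Z\dot\Z^{-1}$ is entire in $1/\lambda$ and equals $\I$ at $\lambda=\infty$.

For $j=0$ the integral is $\A(t,z;0)\dot\A(t,z;0)^{-1}-\I$. Both factors are unitary, so \eqref{e:rho} gives
\[
\|\brho-\dot\brho\|\le2\|\A(t,z;0)-\dot\A(t,z;0)\|\le C(\gamma+t^{1-n}).
\]
As $\gamma=\sqrt{z/t}$, this is the second estimate in \eqref{e:main}.

For $j=1$ the integral is $\frac\ii2\int_0^z(\brho-\dot\brho)(t,\zeta)\dd\zeta$, by \eqref{e:Z}. Since $q_z=-P$ and $\dot q_z=-\dot P$, its $(1,2)$ entry is $-\frac\ii2\big(q(t,z)-q_0(t)-\dot q(t,z)\big)$. Therefore
\[
|q-\dot q|\le|q_0(t)|+C\gamma(\gamma+t^{1-n})\le C(t^{-n}+\gamma^2+t^{2-2n})\le C(\gamma^2+t^{-n}),
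\]
which is the first estimate in \eqref{e:main}. Both estimates extend to $z=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lm}]
A Schwartz pulse vanishing for $t<0$ satisfies Assumption~\ref{ass:q0} with $n=N+1$. The hypotheses give $a_0\ne0$ and $b_0=r_0a_0\ne0$, so Theorem~\ref{thm:main} applies, and its error terms are within those claimed. It remains to check that the parameters \eqref{e:lm-parameters} and \eqref{e:parameters} agree. For $\omega$ this follows from $|a_0|^2+|b_0|^2=1$. Since $a_0b_0=a_0^2r_0$, for $\xi$ we must show that $\aleph=2\arg(a_0)$ modulo $2\pi$. This is the classical trace formula, whose proof we recall.

Take $\tau_0=0$ and $\be=\be_2$ in \eqref{e:h}. By \eqref{e:S} we have $a(\lambda)=\lim_{t\to+\infty}h_2(t;\lambda)$ for real $\lambda$. By \eqref{e:tail} the limit is uniform for $\Im(\lambda)\ge0$, so it extends $a$ continuously to the closed upper half-plane and analytically to its interior. From \eqref{e:h-ode},
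\[
h_1(t)=\int_0^t\ee^{2\ii\lambda(t-\tau)}q_0(\tau)h_2(\tau)\dd\tau,\qquad a=1-\int_0^\infty\overline{q_0}\,h_1\dd\tau .
\]
Since $|(q_0h_2)'|\le|q_0'|+|q_0|^2$ is integrable, an integration by parts gives $h_1=\bigO(\lambda^{-1})$ uniformly in $t$. Hence $a=1+\bigO(\lambda^{-1})$ as $\lambda\to\infty$ with $\Im(\lambda)\ge0$.

By hypothesis $a$ has no zeros in the closed upper half-plane, so it has a continuous logarithm $L$ there, analytic in the interior, with $L=\bigO(\lambda^{-1})$ at infinity. Apply Cauchy's theorem to $L(\lambda)/\lambda$ on an upper half-annulus, and let its radii tend to $0$ and $\infty$. This gives
\[
\mathrm{p.v.}\!\int_\Real L(\lambda)\frac{\dd\lambda}{\lambda}=\ii\pi L(0).
\]
On the real line, $\Re(L)=\ln|a|=-\frac12\ln(1+|r|^2)$. Taking real parts yields $\aleph=2\Im(L(0))$, as required.
\end{proof}

\appendix

\section{Existence and uniqueness of causal solutions}
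\label{s:existence}
Here we prove Lemma~\ref{lem:existence}. Let $\J$ be given by \eqref{e:J}. For a continuous function $q$ on a rectangle $[0,t_*]\times[0,z_*]$, let $\mathbf V[q]$ be the unitary solution of $\mathbf V_t=\Q\mathbf V$ with $\mathbf V(0,z)=\J$. Then $\brho[q]\coloneqq-\mathbf V[q]\sigma_3\mathbf V[q]^{-1}$ is the unique solution of $\brho_t=[\Q,\brho]$ with the prescribed value at $t=0$. Solutions of \eqref{e:goursat} on the rectangle are therefore the fixed points of
\[
(\mathcal Tq)(t,z)\coloneqq q_0(t)-\int_0^z\rho_{1,2}[q](t,\zeta)\dd\zeta .
\]
For two functions $q$ and $\widetilde q$ we have $\partial_t(\mathbf V[\widetilde q]^{-1}\mathbf V[q])=\mathbf V[\widetilde q]^{-1}(\Q-\widetilde\Q)\mathbf V[q]$. By unitarity, $\|\brho[q]-\brho[\widetilde q]\|\le2\int_0^t|q-\widetilde q|\dd\tau$, and hence
\[
|\mathcal Tq-\mathcal T\widetilde q|(t,z)\le2\int_0^z\!\!\int_0^t|q-\widetilde q|\dd\tau\dd\zeta .
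\]
The $k$th iterate of $\mathcal T$ thus has Lipschitz constant at most $(2t_*z_*)^k/(k!)^2$ in the supremum norm, and it is a contraction for large $k$. So $\mathcal T$ has exactly one fixed point on every rectangle, and \eqref{e:goursat} has exactly one solution on the quadrant.

This solution has $P(0,z)=0$, and so $q(0,z)=q_0(0)=0$. Extending it to $t<0$ by $(q,P,D)=(0,0,D_-)$ produces a causal solution. Every causal solution arises in this way, which proves uniqueness.

\section{Proof of Lemma~\ref{lem:ss}}
\label{s:ss-proof}
In terms of $p\coloneqq2s/X$ and $d\coloneqq1-2U/X$, the problem \eqref{e:ode}--\eqref{e:ode-data} reads
\begin{equation}
\label{e:pd}
\begin{gathered}
y'=-Xp,\qquad p'=-\frac{4yd}{X},\qquad d'=\frac{4yp}{X},\\
y(0)=0,\qquad p(0)=-\sqrt{1-\frac{\omega^2}{9}},\qquad d(0)=-\frac\omega3 .
\end{gathered}
\end{equation}
The Taylor coefficients of $p$ and $d$ through order $k$ determine those of $y/X$, and hence those of $p$ and $d$, through order $k+1$. So there is at most one analytic solution.

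For existence we use the familiar sine-Gordon reduction. Choose $\vartheta_0\in\Real$ with $\sin\vartheta_0=p(0)$ and $\cos\vartheta_0=d(0)$. By the contraction mapping principle, the equation
\[
\vartheta(w)=\vartheta_0+2w\int_0^1\!\!\int_0^1\sin\vartheta(\mu\nu w)\dd\mu\dd\nu
\]
has an analytic solution on a small disk about $w=0$, and this solution is real for real $w$. It satisfies
\begin{equation}
\label{e:theta}
(w\vartheta')'=2\sin\vartheta .
\end{equation}
Integrating from $w=0$ shows that $|\vartheta'|\le2$ for real $w$, which rules out blow-up. Since \eqref{e:theta} is regular for $w\ne0$, the function $\vartheta$ continues analytically along the whole real axis. With $w=X^2/2$, the functions
\[
y=-\tfrac12w\vartheta'(w),\qquad p=\sin\vartheta(w),\qquad d=\cos\vartheta(w)
\]
solve \eqref{e:pd}, and they are analytic along the real and imaginary $X$-axes.

In Definition~\ref{def:ss} we have $w=D_-tz$. Therefore
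\[
\dot q=-\tfrac12D_-\xi z\,\vartheta'(D_-tz),\qquad
\dot P=D_-\xi\sin\vartheta(D_-tz),\qquad
\dot D=D_-\cos\vartheta(D_-tz).
\]
These functions are smooth on the closed quadrant and take the boundary values \eqref{e:ss-data}. The equation $\dot q_z=-\dot P$ is \eqref{e:theta}, and the other two equations in \eqref{e:mbe} follow from the chain rule.

\end{document}
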